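\documentclass[twocolumn,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\tr{{\rm tr}\,}
\def\cM{{\cal M}}

\begin{document}

\title{Exact Chirality Relations for Single Charged Higgs Boson Production\\
in Polarized Photon Collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polarized photons are sensitive to the chirality of the Yukawa couplings
$Y_{L,R}$ in $\gamma\gamma\to f'\bar fH^+$, an effect so far evaluated
numerically in benchmark models. We derive the complete tree amplitudes in
closed form, for arbitrary masses, charges and complex couplings, and prove a
sum rule that controls this effect. For light fermions, the asymmetry between
the two equal-helicity beam settings is $\chi\,(M^4-W^4)/(M^4+W^4)$ at every
point of phase space. Here $M$ is the Higgs mass, $W$ is the mass of the
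fermion pair, and $\chi=(|Y_R|^2-|Y_L|^2)/(|Y_R|^2+|Y_L|^2)$. For arbitrary
fermion masses the sum rule gives an inequality, which guarantees that the
asymmetry has the sign of $\chi$ whenever pair production is closed. For
$b\bar tH^+$ with a massless bottom quark, selecting the antitop helicity makes
the analyzing power exactly $100\%$ at any energy.
\end{abstract}

\maketitle

\section{Introduction}

Many extensions of the Standard Model contain a charged Higgs boson $H^\pm$,
and they differ in the chirality of its couplings to fermions. At a hadron
collider, the chirality of the $t$-$b$-$H^\pm$ vertex can be inferred from the
top quark polarization~\cite{Huitu,Cao,Arhrib}. A top quark from the decay of
$H^\pm$ is a good analyzer, whereas the polarization of one produced together
with $H^\pm$ is diluted by the production kinematics~\cite{Cao}. The method
does not apply to a vertex such as $b$-$c$-$H^\pm$.

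He, Kanemura and Yuan proposed to use polarized photon beams
instead~\cite{HKY1,HKY2}. They computed $\gamma\gamma\to b\bar cH^+$ and
$\tau^-\bar\nu H^+$ at tree level for benchmark couplings of a single
chirality. For a Higgs mass $M$ above half the collision energy $\sqrt s$, they
found that two right-handed photons favor a right-handed coupling, and two
left-handed photons a left-handed one. They explained this by the dominance of
collinear fermion fusion. Unpolarized rates for further channels, including
$b\bar tH^+$, were computed in Ref.~\cite{MK}, and pair production is now known
at one loop~\cite{Demirci}. To our knowledge, the analyzing power of single
production is still known only from numerical examples. These do not say how it
depends on masses, charges and cuts, or whether the rule for its sign always
holds.

In this work we answer these questions analytically, keeping all tree diagrams.
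For light fermions we find the analyzing power exactly. It depends on a single
invariant, and it reverses sign when the fermion pair is heavier than $H^\pm$.
For massive fermions we give it in closed form and prove a universal lower
bound on it. We also find a selection in the top quark channel that separates
the two chiralities completely.

Our tools are the second-order form of the Dirac equation~\cite{FG} and the
known reduction of spinor to scalar wave functions in a self-dual
field~\cite{BCCL}. Related identities between massive quark and scalar
amplitudes, without a Yukawa vertex, were obtained in Ref.~\cite{SW}. The
closest earlier amplitudes concern a {\it neutral} Higgs boson. For massless
quarks, the two $b\bar bggH$ tree amplitudes with equal gluon helicities have
moduli in the ratio $m_H^2:m_{b\bar b}^2$; see, e.g., Eqs.~(2.21) and (2.22) of
Ref.~\cite{Badger}. The neutral, massless case of our result is implicit in
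them. Analytic $t\bar tH$ amplitudes with gluons are given in Ref.~\cite{CE}.
Here the scalar itself absorbs photons, and the two fermions have unequal
charges and masses.

\section{Yukawa Interactions and Their Chirality}

We use the notation of Ref.~\cite{HKY1},
\beq
{\cal L}_{\rm Y}=\overline{f'}\,(Y_LP_L+Y_RP_R)\,f\,H^-+{\rm h.c.},
\label{eq:L}
\eeq
with $P_{L,R}=(1\mp\gamma_5)/2$, and allow both couplings to be nonzero and
complex. The quantity to be measured is
\beq
\chi=\frac{|Y_R|^2-|Y_L|^2}{|Y_R|^2+|Y_L|^2}\,.
\eeq
The Top-color benchmark of Ref.~\cite{HKY1} has $\chi=+1$, and its
supersymmetric benchmarks have $\chi=-1$. Intermediate values also occur. The
$t$-$b$-$H^\pm$ vertex of the Type-II two-Higgs-doublet model, for instance,
has $|Y_R/Y_L|=m_t/(m_b\tan^2\beta)$.

We consider
\beq
\gamma_\lambda(k)\,\gamma_{\lambda'}(k')\to f'(p_1)\,\bar f(p_2)\,H^+(p_3),
\eeq
where helicity $+$ ($-$) denotes a right-handed (left-handed) photon. The
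outgoing particles have masses $m_1$, $m_2$ and $m_3=M>m_1+m_2$. Their charges
$Q_i$ are arbitrary apart from $\sum_iQ_i=0$. With $W^2=(p_1+p_2)^2$, we define
\begin{gather}
\Delta_W=W^2-m_1^2-m_2^2=2p_1\!\cdot p_2\,,\nonumber\\
\Delta_H=M^2-m_1^2-m_2^2\,,\qquad r=\Delta_W/\Delta_H\,.
\end{gather}
In the center-of-mass frame, with $k$ along the positive third axis, let
\begin{gather}
z_i=p_i^x+ip_i^y,\qquad a_i=2k\cdot p_i,\qquad a_i'=2k'\!\cdot p_i,\nonumber\\
D_i=s-a_i-a_i'\,.
\end{gather}
The mass-shell conditions read
\beq
a_ia_i'=s\,(m_i^2+|z_i|^2).
\label{eq:shell}
\eeq
The propagator denominators are $-a_i$, $-a_i'$ and $D_i$. We work at tree
level with zero widths, at points where none of them vanishes. In particular,
$D_3=W^2-M^2$ vanishes only on the $H^+H^-$ resonance, which is out of reach
for $M>\sqrt s/2$.

\section{Exact Relations for $H^\pm$ Production in Photon Collision}

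We first state three results and then derive them.

(i) For any masses, the cross sections for equal photon helicities, summed over
fermion spins, are
\begin{align}
d\sigma_{++}&=\big(|Y_R|^2F+|Y_L|^2G+I\big)\,d\omega,\nonumber\\
d\sigma_{--}&=\big(|Y_L|^2F+|Y_R|^2G+I\big)\,d\omega.
\label{eq:FG}
\end{align}
Here $d\omega=(2e^4N_c/s)\,d\Phi_3$, with $d\Phi_3$ the three-body phase space
and $N_c$ the number of colors. The interference term $I$ is proportional to
$m_1m_2$. The functions $F$ and $G$ do not depend on $Y_{L,R}$, and at every
point of phase space
\beq
0\le G\le r^2F\,.
\label{eq:ineq}
\eeq

(ii) For $m_1=m_2=0$ one has $G=r^2F$, so that
\beq
\frac{d\sigma_{++}-d\sigma_{--}}{d\sigma_{++}+d\sigma_{--}}
=\chi\,\alpha(W),\quad
\alpha(W)=\frac{M^4-W^4}{M^4+W^4}\,.
\label{eq:law}
\eeq
The analyzing power $\alpha$ is independent of the charges, the collision
energy and all angles.

(iii) Let $m_1=0$, with $m_2$ arbitrary, and let $h$ be the sign of the
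helicity of $\bar f$ in the rest frame of the fermion pair. Then
\begin{align}
d\sigma_{++}(h=-)&=|Y_R|^2\,(G/r^2)\,d\omega,\nonumber\\
d\sigma_{--}(h=+)&=|Y_L|^2\,(G/r^2)\,d\omega.
\label{eq:filter}
\end{align}
The asymmetry of these two rates is exactly $\chi$.

\subsection{Helicity amplitudes}

Every tree diagram consists of one Yukawa vertex with the photons attached to
its three legs. We sum the attachments by solving the wave equation of each leg
in the field
\beq
A_\mu=\eta\,\epsilon_\mu e^{-ikx}+\eta'\epsilon'_\mu e^{-ik'x},
\eeq
dropping terms of order $\eta^2$ or $\eta'^2$. With
$\Pi_{i\mu}=-i\partial_\mu-eQ_iA_\mu$, the outgoing waves obey
\begin{gather}
(\Pi_{1\mu}\bar\Psi_1)\gamma^\mu=m_1\bar\Psi_1,\qquad
\slashed\Pi_2\Psi_2=-m_2\Psi_2,\label{eq:dirac}\\
(\Pi_i^2-m_i^2)\,\phi_i=0.\label{eq:KG}
\end{gather}
At $A=0$ they reduce to $\bar ue^{ip_1x}$, $ve^{ip_2x}$ and $e^{ip_ix}$. The
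Higgs wave is $\phi_3$, while $\phi_1$ and $\phi_2$ are auxiliary. Let
$\langle O\rangle$ be the coefficient of $2e^2\eta\eta'$ in $\int d^4x\,O$,
with the momentum-conserving factor $(2\pi)^4\delta^4$ removed. The amplitude
is then $2e^2(Y_L\cM_L+Y_R\cM_R)$, where
\beq
\cM_{L,R}=\langle\phi_3\bar\Psi_1P_{L,R}\Psi_2\rangle .
\eeq

Applying Eq.~(\ref{eq:dirac}) twice gives
\begin{gather}
(\Pi_1^2-m_1^2)\bar\Psi_1-eQ_1\bar\Psi_1{\cal B}=0,\nonumber\\
(\Pi_2^2-m_2^2)\Psi_2+eQ_2{\cal B}\Psi_2=0,
\label{eq:second}
\end{gather}
where ${\cal B}=\eta\slashed k\slashed\epsilon\,e^{-ikx}
+\eta'\slashed k'\slashed\epsilon'e^{-ik'x}$ commutes with $\gamma_5$.
We choose $\epsilon_+=\epsilon'_-=(0,1,i,0)/\sqrt2$ and
$\epsilon'_+=(0,1,-i,0)/\sqrt2$. In the chiral representation, with the $P_L$
block first and $\sigma^\pm=(\sigma^1\pm i\sigma^2)/2$,
\begin{align}
\slashed k\slashed\epsilon_+&=-\sqrt{2s}\;{\rm diag}(0,\sigma^+),\nonumber\\
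\slashed k'\slashed\epsilon'_+&=-\sqrt{2s}\;{\rm diag}(0,\sigma^-),\nonumber\\
\slashed k'\slashed\epsilon'_-&=+\sqrt{2s}\;{\rm diag}(\sigma^+,0).
\label{eq:blocks}
\end{align}

Write each wave as its free value times
\[
1+\sqrt2e\big(\eta c_ie^{-ikx}+\eta'c_i'e^{-ik'x}\big)
+2e^2\eta\eta'c_i''e^{-i(k+k')x}.
\]
Both polarization vectors are orthogonal to $k$ and $k'$, so
Eqs.~(\ref{eq:KG}) and (\ref{eq:second}) have the unique solution
\begin{gather}
c_i=Q_iX_i/a_i,\qquad c_i'=Q_iX_i'/a_i',\nonumber\\
c_i''=\frac{Q_i^2}{D_i}\left(-\epsilon\cdot\epsilon'
-\frac{X_iX_i'}{a_i'}-\frac{X_i'X_i}{a_i}\right).
\label{eq:c}
\end{gather}
Here
\beq
X_i=-\sqrt2\,\epsilon\cdot p_i+n_i\slashed k\slashed\epsilon/\sqrt2 ,
\eeq
with $n_i=-1$ for $\bar\Psi_1$, $+1$ for $\Psi_2$ and $0$ for a scalar wave.
The matrix $X_i'$ is defined in the same way for the second photon. For
$\bar\Psi_1$ the matrices act from the right, so the products in $c_1''$ are
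reversed. Multiplying the three waves gives
\beq
\cM_{L,R}=\bar u\Big(\sum_ic_i''+\sum_{i\ne j}c_ic_j'\Big)P_{L,R}\,v,
\label{eq:sum}
\eeq
with the matrix of leg 1 always standing on the left. We call the two
$2\times2$ chiral blocks of the bracket $K_L$ and $K_R$.

To evaluate them, define
\begin{gather}
U=\sum_i\frac{Q_iz_i}{a_i},\quad U'=\sum_i\frac{Q_i\bar z_i}{a_i'},\quad
d_i=\frac{sQ_i^2}{a_ia_i'D_i},\nonumber\\
\rho=\frac{Q_1}{a_1}-\frac{Q_2}{a_2},\qquad
\rho'=\frac{Q_1}{a_1'}-\frac{Q_2}{a_2'}.
\end{gather}
For helicities $(++)$, a scalar wave has $X_i=z_i$, $X_i'=\bar z_i$ and
$\epsilon\cdot\epsilon'=-1$. Using $a_i+a_i'=s-D_i$ and Eq.~(\ref{eq:shell}),
we find $c_i''=c_ic_i'+m_i^2d_i$. Hence
\beq
S\equiv\langle\phi_1\phi_2\phi_3\rangle=UU'+\sum_im_i^2d_i\,.
\label{eq:S}
\eeq
By Eq.~(\ref{eq:blocks}) the left block has no spin terms, so $K_L=S$. In the
right block, $X_{1,2}=z_{1,2}\pm\sqrt s\,\sigma^+$ and
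$X'_{1,2}=\bar z_{1,2}\pm\sqrt s\,\sigma^-$. Collecting terms, the entries of
$K\equiv K_R$ are
\begin{align}
K_{11}&=S-\frac{sQ_1Q_2}{a_1a_2'}-d_1a_1'-d_2a_2,\nonumber\\
K_{22}&=S-\frac{sQ_1Q_2}{a_1'a_2}-d_1a_1-d_2a_2',\nonumber\\
K_{12}&=\sqrt s\,(\rho\,U'-d_1\bar z_1+d_2\bar z_2),\nonumber\\
K_{21}&=\sqrt s\,(\rho'U-d_1z_1+d_2z_2).
\label{eq:K}
\end{align}
For helicities $(+-)$ we have $\epsilon\cdot\epsilon'=0$, and each block
receives a spin term from only one photon. The same steps give
\begin{align}
K_R^{+-}&=\tilde S+\sqrt s\,(\rho\,\bar U'-d_1z_1+d_2z_2)\,\sigma^+,\nonumber\\
K_L^{+-}&=\tilde S-\sqrt s\,(\rho'U-d_1z_1+d_2z_2)\,\sigma^+,
\label{eq:Kpm}
\end{align}
with $\tilde S=U\bar U'-\sum_id_iz_i^2$. The other two settings follow from the
reflection $y\to-y$, which reverses all helicities, exchanges $Y_L$ with $Y_R$,
and replaces $z_i$ by $\bar z_i$. This completes the tree amplitude.

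We now square the $(++)$ amplitude. With $\sigma^\mu=(1,\vec\sigma)$ and
$\bar\sigma^\mu=(1,-\vec\sigma)$, the spin sums give the first line of
Eq.~(\ref{eq:FG}), with
\begin{align}
F&=\tr\big[(p_1\!\cdot\sigma)K(p_2\!\cdot\bar\sigma)K^\dagger\big],\qquad
G=\Delta_W|S|^2,\nonumber\\
I&=-2m_1m_2\,{\rm Re}\big(Y_L^*Y_R\,S^*\,\tr K\big).
\label{eq:FGI}
\end{align}
The reflection conjugates $S$ and every entry of $K$, $p_1\cdot\sigma$ and
$p_2\cdot\bar\sigma$. It therefore leaves the real quantities $F$ and $G$
unchanged. Since it also exchanges $Y_L$ with $Y_R$, it conjugates the argument
of the real part in $I$, and $I$ is unchanged too. This proves the second line
of Eq.~(\ref{eq:FG}) at the {\it same} point of phase space.

\subsection{The sum rule}

Let $N_{L,R}=\bar uP_{L,R}v$ be the vertices without photons. For helicities
$(++)$ we have found $\cM_L=SN_L$. The other chirality obeys
\beq
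\sum_{\rm spins}N_R^*\,\cM_R=\Delta_H\,S\,.
\label{eq:rule}
\eeq
To prove this, take first $m_1m_2\ne0$. Since ${\cal B}P_L=0$, the $P_L$
components of Eq.~(\ref{eq:second}) are scalar wave equations, and uniqueness
gives
\beq
\bar\Psi_1P_L=\phi_1\,\bar uP_L,\qquad P_L\Psi_2=\phi_2\,P_Lv.
\eeq
The first-order equations (\ref{eq:dirac}) then fix the other components,
\begin{align}
\bar\Psi_1P_R&=(\Pi_{1\mu}\phi_1)\,\bar uP_L\gamma^\mu/m_1,\nonumber\\
P_R\Psi_2&=-(\Pi_{2\nu}\phi_2)\,\gamma^\nu P_Lv/m_2.
\end{align}
Therefore
\begin{gather}
\cM_R=-\frac{T_{\mu\nu}}{m_1m_2}\,\bar uP_L\gamma^\mu\gamma^\nu P_Lv,\nonumber\\
T_{\mu\nu}=\langle\phi_3(\Pi_{1\mu}\phi_1)(\Pi_{2\nu}\phi_2)\rangle .
\end{gather}
Multiply by $N_R^*=\bar vP_Lu$ and sum over spins. Because
$P_L(\slashed p_1+m_1)P_L=m_1P_L$ and $P_L(\slashed p_2-m_2)P_L=-m_2P_L$, the
masses cancel:
\beq
\sum_{\rm spins}N_R^*\cM_R
=T_{\mu\nu}\,{\rm Tr}(P_L\gamma^\mu\gamma^\nu)=2T^\mu{}_\mu .
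\eeq
Let $\Pi_{12}$ be the covariant momentum for charge $Q_1+Q_2$. The product rule
and Eq.~(\ref{eq:KG}) give
\beq
2(\Pi_1\phi_1)\cdot(\Pi_2\phi_2)=(\Pi_{12}^2-m_1^2-m_2^2)(\phi_1\phi_2).
\eeq
Since $Q_1+Q_2=-Q_3$, integration by parts turns $\Pi_{12}^2$ into $\Pi_3^2$
acting on $\phi_3$, where it equals $M^2$. Thus $2T^\mu{}_\mu=\Delta_HS$, which
is Eq.~(\ref{eq:rule}). Its left side equals
$\tr[(p_1\cdot\sigma)K(p_2\cdot\bar\sigma)]$, which is continuous in the masses
by Eq.~(\ref{eq:K}). The sum rule therefore holds for $m_1m_2=0$ as well.

The three results now follow. Since $\sum|N_R|^2=\Delta_W$ and
$\sum|\cM_R|^2=F$, the Cauchy--Schwarz inequality applied to
Eq.~(\ref{eq:rule}) gives
\beq
\Delta_H^2|S|^2\le\Delta_WF .
\eeq
With $G=\Delta_W|S|^2$, this is Eq.~(\ref{eq:ineq}).

For massless fermions, $N_R$ and $\cM_R$ vanish unless both helicities are
negative. The spin sum has one term, so the inequality becomes an equality.
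Together with $I=0$ and $r=W^2/M^2$, this gives Eq.~(\ref{eq:law}).

Finally, let only $m_1$ vanish. Then $f'$ has positive helicity in $N_L$, and
negative helicity in $N_R$ and $\cM_R$. The vertices $N_{L,R}$ create a state
of zero angular momentum, so the two fermion helicities in them are equal in
the pair rest frame. Hence $\cM_L=SN_L$ vanishes for $h=-$. Also, the only term
in Eq.~(\ref{eq:rule}) is the one with $h=-$, so that
$|\cM_R(h=-)|^2=\Delta_H^2|S|^2/\Delta_W=G/r^2$. This proves the first line of
Eq.~(\ref{eq:filter}), and the reflection gives the second.

\subsection{Checks}

At $W=M$, the residue of $2e^2S$ in $D_3$ is $2e^2M^2/(M^2+|z_3|^2)$ for
$Q_3=1$. This is the equal-helicity $\gamma\gamma\to H^+H^-$ amplitude of
Ref.~\cite{HKY1}. The residue of $2e^2\tilde S$ likewise gives the
opposite-helicity amplitude, up to a phase convention. Moreover $\alpha(M)=0$,
as parity conservation in pair production requires.

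In the collinear fusion picture~\cite{HKY1,Choi}, a photon passes a momentum
fraction $x$ to a massless fermion of the same or opposite helicity sign with
weight $x^2$ or $(1-x)^2$. There $M^2=xx's$ and $W^2=(1-x)(1-x')s$, so
$G/F=W^4/M^4$. Equation~(\ref{eq:law}) shows that this ratio, written in terms
of $W$, is not corrected at wide angles or by photon absorption on the Higgs
line.

The explicit matrix (\ref{eq:K}) can also be tested against the sum rule by
hand. Take $\sqrt s=10$, $Q_i=(-1,-2,3)$, $a_i=(20,30,50)$, $a_i'=(30,10,60)$
and $z_i=(1+i,-1,-i)$. Then $m_i^2=(4,2,29)$ and $S=-(2881+61i)/3600$.
Equation~(\ref{eq:K}) gives
$\tr[(p_1\cdot\sigma)K(p_2\cdot\bar\sigma)]=23\,S$, in agreement with
$\Delta_H=23$.

\section{The Polarization Asymmetry as a Probe of New Physics}

Let $\sigma_F$ and $\sigma_G$ be the integrals of $F\,d\omega$ and $G\,d\omega$
with any cuts or efficiencies that depend only on the momenta $p_i$. If a
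charged fermion is taken to be massless, the cuts must exclude the beam
directions.

We begin with $M>\sqrt s/2$. Then $W\le\sqrt s-M<M$, and
Eq.~(\ref{eq:ineq}) implies
\beq
\frac{\sigma_G}{\sigma_F}\le r_0^2,\quad
r_0=\frac{(\sqrt s-M)^2-m_1^2-m_2^2}{M^2-m_1^2-m_2^2}<1.
\label{eq:bound}
\eeq
The interference cancels in the difference of the rates,
\beq
\sigma_{++}-\sigma_{--}=(|Y_R|^2-|Y_L|^2)(\sigma_F-\sigma_G).
\eeq
Thus this difference has the sign of $\chi$ in any sample with a nonzero rate.
The rule found in Ref.~\cite{HKY1} holds for all masses, charges, phases and
momentum cuts.

For a purely chiral coupling, the favored rate exceeds the other by a factor of
at least $r_0^{-2}$. Table~\ref{tab} lists this factor at the energy used in
Ref.~\cite{HKY1}. For mixed couplings with $m_1m_2=0$, the integrated asymmetry
${\cal A}=(\sigma_{++}-\sigma_{--})/(\sigma_{++}+\sigma_{--})$ confines $\chi$
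to
\beq
|{\cal A}|\le|\chi|\le|{\cal A}|/\alpha_0,\qquad
\alpha_0=\frac{1-r_0^2}{1+r_0^2}\,.
\eeq
For massless fermions no better bound holds for all cuts, because
Eq.~(\ref{eq:bound}) is approached by selecting $H^+$ nearly at rest.

\begin{table}
\caption{Lower bounds $r_0^{-2}$ on $\sigma_F/\sigma_G$ and $\alpha_0$ on the
analyzing power at $\sqrt s=800$~GeV, rounded down. We set $m_t=173$~GeV and
the other masses to zero in $r_0$. Restoring them raises the bounds.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 &\multicolumn{2}{c}{$b\bar cH^+,\ \tau^-\bar\nu H^+$}
 &\multicolumn{2}{c}{$b\bar tH^+$}\\
$M$ (GeV)&$r_0^{-2}$&$\alpha_0$&$r_0^{-2}$&$\alpha_0$\\ \hline
450&2.7&0.46&3.4&0.55\\
500&7.7&0.77&13&0.86\\
600&81&0.97&1000&0.99
\end{tabular}
\end{ruledtabular}
\end{table}

The bound also limits the number of events needed to tell $\chi=+1$ from
$\chi=-1$. Assume fully polarized beams, equal luminosities and no background.
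Each $H^+$ event occurs in the disfavored setting with probability
$p\le r_0^2/(1+r_0^2)$. With $N$ events, choosing the setting with more of them
(and breaking ties at random) fails with probability
\begin{align}
&\frac12\sum_n\binom Nn\min\big[p^n(1-p)^{N-n},\,p^{N-n}(1-p)^n\big]\nonumber\\
&\qquad\le\frac12\left(\frac{2r_0}{1+r_0^2}\right)^N,
\end{align}
where we bounded the minimum by the geometric mean. At $\sqrt s=800$~GeV this
is below $3\times10^{-7}$ with 32 events for $M=500$~GeV, and with 10 events
for $M=600$~GeV.

Next consider light fermions observed away from the beams, for any $M$. The
difference $F-G/r^2$ is then a regular function of $m_1^2$ and $m_2^2$ that
vanishes when both do, and $I$ is of order $m_1m_2$. The corrections to
Eq.~(\ref{eq:law}) are therefore quadratic in the fermion masses. (They need
not be small when a charged fermion has $|z_i|\lesssim m_i$. There one should
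use Eq.~(\ref{eq:ineq}) or Eq.~(\ref{eq:FGI}).) If the two settings have the
same luminosity spectrum, an event with pair mass $W$ belongs to the setting
$(\pm\pm)$ with probability
\beq
\tfrac12\,[\,1\pm\chi\,\alpha(W)\,].
\label{eq:like}
\eeq
This likelihood determines $\chi$, and so $|Y_R/Y_L|$, from the measured values
of $W$ and $M$. The shape of the spectrum, the acceptance, the overall size of
the coupling and the branching ratios of $H^+$ all drop out.

For $M<\sqrt s/2$ the region $W>M$ opens up, and there $\alpha(W)$ is negative.
A right-handed coupling is then favored by {\it left}-handed photons. The cut
used in Refs.~\cite{HKY1,HKY2} to remove the pair resonance keeps both sides of
$W=M$, and so adds two samples of opposite asymmetry.
Equation~(\ref{eq:like}) avoids this cancellation.

We now turn to $b\bar tH^+$, where Eq.~(\ref{eq:filter}) applies. The helicity
$h$ is the antitop spin along the axis opposite to the $b$ momentum, in the
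antitop rest frame. The charged lepton from the antitop decay has the
distribution $(1-h\cos\theta_\ell)/2$ about this axis. After integration over
all lepton directions, the weight $(1\pm3\cos\theta_\ell)/2$ therefore projects
onto $h=\mp$, and
\beq
\frac{\int d\sigma_{++}\,(1+3\cos\theta_\ell)}
     {\int d\sigma_{--}\,(1-3\cos\theta_\ell)}
=\frac{|Y_R|^2}{|Y_L|^2}\,.
\label{eq:top}
\eeq
This holds with the full top mass dependence, on either side of the pair
threshold and for any decay mode of $H^+$. In the Type-II model it measures
$\tan^4\beta$ with no dilution from the production kinematics. For $m_b\ne0$ we
still have $\cM_L=SN_L$, and $|N_L|^2$ summed over the $b$ spin is
$\Delta_W(1+hv_b)/2$, where $v_b$ is the $b$ velocity in the antitop frame. The
unwanted amplitude is then reduced by the factor
$\sqrt{(1-v_b)/2}\simeq m_bm_t/\Delta_W$, which is below $0.03$ for
$W>250$~GeV.

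Two practical points remain. First, $H^-$ production follows from the conjugate
term in Eq.~(\ref{eq:L}), for which $Y_{L,R}\to Y_{R,L}^*$ and $\chi\to-\chi$.
The charge must therefore be tagged, or the asymmetry cancels. Second, partial
polarization can be corrected exactly. At fixed $s$, let the beams have
circular polarization of degree $P$ and no linear polarization. Let $n_\pm$ be
the cross sections for the settings $(\pm P,\pm P)$, and $n_0$ the mean of the
two settings $(\pm P,\mp P)$. Weighting each photon helicity by $(1\pm P)/2$
and writing $\Sigma=\sigma_{++}+\sigma_{--}$, we get
\begin{gather}
n_+-n_-=P\,(\sigma_{++}-\sigma_{--}),\nonumber\\
(1+P^2)(n_++n_-)-2(1-P^2)\,n_0=2P^2\,\Sigma .
\end{gather}
The asymmetry is thus recovered in each bin without theoretical input on the
opposite-helicity rates.

\section{Conclusions}

We have obtained all tree amplitudes for $\gamma\gamma\to f'\bar fH^+$ in
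closed form, and have shown that the sum rule (\ref{eq:rule}) controls their
dependence on the Yukawa chirality for equal photon helicities. It yields the
exact analyzing power (\ref{eq:law}) for light fermions, the bound
(\ref{eq:bound}) for arbitrary masses, and the complete separation
(\ref{eq:top}) of the two couplings in the top quark channel. The
discrimination between benchmark models proposed in Ref.~\cite{HKY1} thereby
becomes a model-independent measurement of $|Y_R/Y_L|$. Since the charges were
arbitrary, the same relations hold for other minimally coupled scalars with a
Yukawa vertex of the form (\ref{eq:L}), such as leptoquarks.

These relations are exact at tree level and for zero widths. We have not
computed loop corrections. Width effects will matter near $W=M$, and for a
scalar as broad as the heavy top-pion of Ref.~\cite{HKY1}. The event numbers
quoted above refer to an ideal signal sample, and an estimate of the
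experimental precision would also require backgrounds, charge tagging
efficiency and the resolution in $W$.

\end{document}
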